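\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}

\title{\bf Short Proofs for SD and MR Codes over Small Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A storage code with $g$ local groups and $h$ heavy parities is maximally recoverable (MR) if it survives one erasure in every group together with any $h$ further erasures. Hu and Yekhanin constructed such codes of prime power length $n$ over a field of size $n^{\lfloor(1-1/g)h\rfloor+g-1}$, and saved one more factor of $n$ under congruence conditions. They also constructed sector-disk (SD) codes with $h=3$ whose field size is linear in $n$ for groups of constant size.

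We give short, self-contained proofs of these results. The proof for MR codes is a dimension count: an uncorrectable pattern would place $g+1$ linearly independent functions in a space of dimension $g$. It uses neither Moore determinants nor matrix elimination, and it applies both to the original codes and to a simpler Cauchy-type family.
\end{abstract}

\section{Introduction}

Consider a linear code of length $n=g(r+1)$ whose coordinates are split into $g$ local groups of size $r+1$. The symbols of each group sum to zero, and $h$ further checks, the heavy parities, may involve the whole codeword. This leaves $k=gr-h$ data symbols, and one speaks of a $(k,r,h)$-local code. Storage systems use codes of this kind because a single lost symbol can be rebuilt inside its own group~\cite{HSX}.

The code is maximally recoverable (MR), or partial MDS, if it corrects one erasure per group plus $h$ erasures anywhere~\cite{BHH,GHJY}. Sector-disk (SD) codes~\cite{PBH} have to do so only when the first $g$ erasures occupy the same position in their groups. In both models the goal is an explicit code over a small field.

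Explicit MR codes for all parameters appear in~\cite{GHJY}. In most regimes the smallest known fields now come from~\cite{CMST,GG}; see the survey~\cite{BG}. For a small number of groups, Hu and Yekhanin~\cite[Theorems~3 and~4]{HY} obtained field size $n^{\lfloor(1-1/g)h\rfloor+g-1}$, with a refinement that gives $n^{h/2}$ when $g=2$ and $4\mid h$. They also obtained SD codes with $h=3$ over a field of size $O(r^3n)$~\cite[Theorem~2]{HY}.

We know of two proofs of the MR result. The original one turns a row dependency into a polynomial, bounds the rank of its coefficients over a subfield by interpolation, and then uses a matrix factorization and the Moore determinant to show that the high coefficients vanish. Dhar and Gopi~\cite{DG} gave a direct proof of the first bound, which also allows several local parities per group. They take two rounds of Schur complements, apply the Moore determinant, and repeat the same elimination on an auxiliary Vandermonde matrix.

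\subsection{Our results}
We reprove the three theorems of~\cite{HY} with no loss in the parameters.
\begin{itemize}
\item For SD codes with $h=3$, one root count replaces the analysis of three types of matrices. The idea is that of~\cite{HY}, but the shorter argument asks less of the construction, and the field size drops to $O(rn+r^3)$.

\item Our main contribution is a new proof for MR codes. An uncorrectable pattern yields a combination $f$ of the heavy rows that is constant on the erased part of each group. Functions with this property form a space of dimension $g$, which contains every power of $f$. But if $\F_N$ is the field of evaluation points, then the $g+1$ functions $1,f,f^N,\ldots,f^{N^{g-1}}$ are in echelon form, unless $f$ is a polynomial of low degree. Such polynomials are excluded by looking at their roots.

We present the argument for heavy rows made of monomials and fractions $1/(x-\alpha_j)$, and then check that it covers the exact matrices of~\cite{HY} and the more general bound of~\cite{DG}.
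\end{itemize}

Several ingredients are borrowed. The reduction to low-degree polynomials (the statement of Theorem~\ref{thm:step}) and the two arguments that exclude them are from~\cite{HY}; what we replace is the proof of that reduction, which is the bulk of the work there. Monomial rows followed by successive Frobenius powers of one row are used in~\cite{DG}. Fractions with conjugate poles are the parity checks of Goppa codes~\cite{Goppa}, and Cauchy matrices were used for MR codes with $h=3$ in~\cite{GGY}. Counting independent Frobenius images of a vector is a familiar device for rank-metric codes~\cite{Overbeck,MP}, related to the shift bound for cyclic codes~\cite{vLW}.

\section{Preliminaries}

Throughout, $g,r\geq2$ and $h,k\geq1$. A $(k,r,h)$-local code over $\F_q$ is the kernel of a $(g+h)\times n$ matrix
\[
H=\left[\begin{array}{c|c|c}
1\ \cdots\ 1 & & \\
 & \ddots & \\
 & & 1\ \cdots\ 1\\
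\hline
B_1 & \cdots & B_g
\end{array}\right].
\]
The first $g$ rows are the indicators of the local groups, and the last $h$ rows are the \emph{heavy rows}. We regard rows as functions on the set of coordinates. A set $T$ of erased coordinates is correctable exactly when the submatrix $H_T$ formed by its columns has rank $|T|$.

\begin{definition}[MR and SD codes]
A \emph{pattern} is a set $T$ of $g+h$ coordinates whose intersection $T_i$ with the $i$-th group is nonempty for every $i\in[g]$. The code is \emph{MR} if $H_T$ is nonsingular for all patterns $T$. It is \emph{SD} if this holds for all patterns that contain, for some $j_0\in[r+1]$, the $j_0$-th coordinate of every group.
\end{definition}

In either case $H$ has full rank, so the code has dimension $k$. The MR condition says precisely that deleting any one coordinate from each group leaves a $[k+h,k]$ MDS code.

\begin{lemma}\label{lem:const}
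If $T$ is a pattern and $H_T$ is singular, then some linear combination of the heavy rows, with coefficients not all zero, is constant on each $T_i$.
\end{lemma}

\begin{proof}
Take a dependency among the rows of $H_T$. The indicators of the disjoint nonempty sets $T_i$ are independent, so the dependency involves a heavy row. Its heavy part then equals a combination of these indicators.
\end{proof}

\section{The construction of SD codes with three heavy parities}

Let $K$ and $L$ be the smallest fields of characteristic $2$ with $|K|\geq r+1$ and $|L|\geq\max(g,r+1)$. Choose distinct $\beta_1,\ldots,\beta_{r+1}\in K$ and put $y_j=(\beta_j,\beta_j^3)$, as in a BCH code. No two or four of the $y_j$ sum to zero. Indeed, four distinct elements of $K$ with sum zero have the form $u,v,w,u+v+w$, and their cubes sum to $(u+v)(u+w)(v+w)\neq0$.

Choose distinct $a_1,\ldots,a_g\in L$ and distinct $b_1,\ldots,b_{r+1}\in L$. Identify $K^2\times L$ with $\F_q$ as a vector space over $\F_2$, where
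\[
q=|K|^2|L|<8(r+1)^2\max(g,r+1)=O(rn+r^3).
\]
Label the $j$-th coordinate of the $i$-th group by
\[
x_{i,j}=(y_j,\ a_ib_j)\in\F_q,
\]
and let its three heavy entries be $x_{i,j},\,x_{i,j}^2,\,x_{i,j}^4$. We call the components in $K^2$ and $L$ the prefix and the suffix.

\section{The proof for the SD codes}

\begin{theorem}\label{thm:sd}
This matrix defines an SD code with $h=3$ over a field of size $O(rn+r^3)$.
\end{theorem}

\begin{proof}
Let $T$ consist of all coordinates $(i,j_0)$ and three more coordinates $(i_\ell,j_\ell)$, $\ell\in[3]$, so that $j_\ell\neq j_0$. If $H_T$ is singular, Lemma~\ref{lem:const} gives a nonzero polynomial $f=\lambda_1X+\lambda_2X^2+\lambda_3X^4$ with $f(x_{i_\ell,j_\ell})=f(x_{i_\ell,j_0})$. Being additive, $f$ vanishes on the $\F_2$-span of
\[
d_\ell=\bigl(y_{j_\ell}+y_{j_0},\ a_{i_\ell}(b_{j_\ell}+b_{j_0})\bigr),\qquad \ell\in[3].
\]
A sum of two of these is nonzero, because the prefix of $d_\ell$ determines $j_\ell$ and the suffix then determines $i_\ell$. In a sum of one or three, cancelling equal pairs in the prefix leaves $y_{j_0}$ and one or three other $y_j$, so this sum is nonzero too. Thus $f$ has eight roots and degree at most four, a contradiction.
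\end{proof}

We used only that no two or four prefixes sum to zero, that the $a_i$ are distinct, and that the $b_j$ are distinct. The matrix in~\cite[Theorem~2]{HY} has the same form and these three properties, so the proof applies to it unchanged.

\section{Cauchy-type construction of MR codes}\label{sec:cons}

Let $N\geq n$ be a prime power; the setting of~\cite{HY} is $N=n$. Identify the local groups with disjoint sets $S_1,\ldots,S_g\subseteq\F_N$ of size $r+1$. For a parameter $s\in[h]$, put
\[
m=h+g-1-s,\qquad q=N^m.
\]
Choose $\alpha_1$ with $\F_q=\F_N(\alpha_1)$ and let $\alpha_{j+1}=\alpha_j^N$. Then $\alpha_1,\ldots,\alpha_m$ are the $m$ distinct conjugates of $\alpha_1$. The heavy rows of $H$ are the following functions of the coordinate $x$:
\begin{equation}\label{eq:rows}
x,\ x^2,\ \ldots,\ x^s,\ \phi_1(x),\ \ldots,\ \phi_{h-s}(x),\qquad\text{where}\quad \phi_j(x)=\frac{1}{x-\alpha_j}.
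\end{equation}
If $s=h$ there are no fractions. Otherwise $m\geq2$, so no $\alpha_j$ lies in $\F_N$ and all of $\phi_1,\ldots,\phi_m$ are defined on $\F_N$.

The next two theorems give the bounds of Theorems~3 and~4 of~\cite{HY}.

\begin{theorem}\label{thm:general}
For $s=\lceil h/g\rceil$, the matrix $H$ defines an MR code over the field of size $q=N^{\lfloor(1-1/g)h\rfloor+g-1}$.
\end{theorem}

\begin{theorem}\label{thm:improve}
Let $g$ and $r+1$ be powers of a prime $p$, with $h\not\equiv1\pmod g$ and $\lceil h/g\rceil\not\equiv-1\pmod p$. Take $N=n$, and let $S_i=S+\delta_i$ be the cosets of an additive subgroup $S\subseteq\F_n$ of size $r+1$. For $s=\lceil h/g\rceil+1$, the matrix $H$ defines an MR code over the field of size $q=n^{\lfloor(1-1/g)h\rfloor+g-2}$.
\end{theorem}

The hypotheses of Theorem~\ref{thm:improve} force $h\geq2$, so $s\leq\lceil h/2\rceil+1\leq h$ as required. The case $p=g=2$ reads as follows.

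\begin{corollary}
If $n$ is a power of $2$ and $4\mid h$, there is an explicit MR code with two local groups over the field of size $n^{h/2}$.
\end{corollary}

\section{Proofs for the Cauchy-type construction}

Fix a pattern $T$. When $s<h$, we need two properties of the functions $\phi_j$.
\begin{itemize}
\item[(A)] \emph{For $x\in\F_N$ and $j<m$ we have $\phi_j(x)^N=\phi_{j+1}(x)$.}

This holds because $(x-\alpha_j)^N=x-\alpha_{j+1}$.

\item[(B)] \emph{The functions $1,x,\ldots,x^s,\phi_1,\ldots,\phi_m$ on $T$ are linearly independent over $\F_q$.}

Since the poles are distinct, a nontrivial combination is a nonzero rational function. Over the denominator $\prod_{j=1}^m(X-\alpha_j)$ its numerator has degree at most $s+m=|T|-1$, so it cannot vanish on all of $T$.
\end{itemize}
The list in (B) continues for $g-1$ steps past the last heavy row $\phi_{h-s}$. This is the room that the following argument uses.

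\begin{theorem}\label{thm:step}
If $H_T$ is singular, then some polynomial $P\in\F_q[X]$ with $1\leq\deg P\leq s$ is constant on each $T_i$.
\end{theorem}

\begin{proof}
Let $U$ be the $g$-dimensional space of functions $T\to\F_q$ that are constant on each $T_i$. By Lemma~\ref{lem:const}, it contains a nontrivial combination
\[
f=\sum_{b=1}^{s}\lambda_bx^b+\sum_{j=1}^{h-s}c_j\phi_j.
\]
If all $c_j$ are zero, we are done. Otherwise let $d\leq h-s$ be the largest index with $c_d\neq0$. Then $d+g-1\leq m$, so (A) and $x^N=x$ give
\[
f^{N^e}=\sum_{b=1}^{s}\lambda_b^{N^e}x^b+\sum_{j=1}^{d}c_j^{N^e}\phi_{j+e}\qquad(0\leq e\leq g-1).
\]
Written in terms of the list (B), the $g+1$ functions $1,f,f^N,\ldots,f^{N^{g-1}}$ therefore end at different places, namely at $1,\phi_d,\phi_{d+1},\ldots,\phi_{d+g-1}$. Hence they are linearly independent. But they are powers of $f$, so they all lie in $U$, contradicting $\dim U=g$.
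\end{proof}

It remains to rule out $P$, which we do as in~\cite{HY}. Since $P$ takes each value at most $s$ times, its existence implies $|T_i|\leq s$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Some $T_i$ has at least $\lceil(g+h)/g\rceil=s+1$ elements. So $P$ does not exist, and $H_T$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
Suppose $P$ exists. As $h\not\equiv1\pmod g$, we have $|T|=g+h\geq g\lceil h/g\rceil+2=g(s-1)+2$. Hence two different parts $T_i,T_{i'}$ have exactly $s$ elements. They are the full root sets of two polynomials $P-\mu$ and $P-\mu'$ of degree $s\geq2$. These polynomials share their top two coefficients, so $T_i$ and $T_{i'}$ have the same sum. The sums lie in $s\delta_i+S$ and $s\delta_{i'}+S$, and therefore $s(\delta_i-\delta_{i'})\in S$. Since $p\nmid s$, this gives $\delta_i-\delta_{i'}\in S$, contradicting $S_i\neq S_{i'}$.
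\end{proof}

\subsection{The matrices of Hu and Yekhanin}

Only (A) and (B) were used above. We check that they also hold for the Vandermonde-type matrices of~\cite[Section~5]{HY}, whose parameter $t$ is our $s+1$. There $N=n$ and $\F_q=\F_n(\alpha)$. The heavy rows are $x,\ldots,x^s$ and the functions $x^{s+1}u(x)$, where the coefficient vector of $u$ runs through a basis of the kernel of the matrix $(\alpha^{(j-1)n^{i-1}})_{i\in[g-1],\,j\in[m]}$. In other words, $u$ runs through a basis of
\[
W=\{u\in\F_q[X]:\ \deg u<m,\ \ u(\alpha)=u(\alpha^n)=\cdots=u(\alpha^{n^{g-2}})=0\}.
\]
Number the conjugates starting from $\alpha_1=\alpha^{n^{g-1}}$, so that these $g-1$ zeros are $\alpha_{h-s+1},\ldots,\alpha_m$. The polynomial $M_j=\prod_{\ell\in[m],\,\ell\neq j}(X-\alpha_\ell)$ vanishes at every conjugate except $\alpha_j$. Hence $M_1,\ldots,M_m$ form a basis of the polynomials of degree less than $m$, and $M_1,\ldots,M_{h-s}$ form a basis of $W$. After invertible row operations, the heavy rows are thus those of~\eqref{eq:rows} with
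\[
\phi_j(x)=x^{s+1}M_j(x).
\]
Property (A) holds because the $n$-th power map fixes $x$ and shifts the conjugates cyclically. Property (B) holds because the list is now a basis of the polynomials of degree less than $g+h$. So Theorems~\ref{thm:general} and~\ref{thm:improve} hold for the original matrices as well, with the same proofs.

\subsection{Several local parities}

Although this is not needed for the results of~\cite{HY}, the same count gives the bound of~\cite{DG} for $a$ local parities per group. Let the local rows be $1,x,\ldots,x^{a-1}$ on each $S_i$. A pattern now has $ga+h$ elements, at least $a$ in each group. Put $s=\lceil h/g\rceil$ and $m=h+(g-1)a-s$, and take the heavy rows $x^a,\ldots,x^{a+s-1},\phi_1,\ldots,\phi_{h-s}$, with $\phi_j=1/(x-\alpha_j)$. As in (B), the $ga+h$ functions $1,\ldots,x^{a+s-1},\phi_1,\ldots,\phi_m$ are independent on any pattern $T$.

The local rows of $H_T$ span a space $U$ of dimension $ga$ that is closed under $N$-th powers. If $H_T$ is singular, then $U$ contains a nontrivial combination $f$ of the heavy rows. Some $T_i$ has at least $a+s$ points, and on it no polynomial of degree between $a$ and $a+s-1$ agrees with one of degree less than $a$. So $f$ involves some $\phi_j$. Then $1,\ldots,x^{a-1}$ and $f^{N^e}$, $0\leq e\leq(g-1)a$, end at different places of the list. They are $ga+1$ independent elements of $U$, a contradiction. The code is therefore MR over the field of size $N^{h+(g-1)a-\lceil h/g\rceil}$.

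\end{document}
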